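\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ir}{i_{rel}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Rabinowitz-Floer homology of a starshaped potential\\ through sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We give a short proof of the theorem of Maalaoui and Martino which constructs and computes the Rabinowitz-Floer homology of a semilinear problem with starshaped potential, together with its $S^1$- and $\Z_2$-equivariant versions. In a bounded range of energies the Floer complex is an ordinary finite dimensional Morse complex. Since the functional is affine in the multiplier, its homology can then be read from the sublevel sets. No gluing and no continuation maps are needed, and one argument covers the three cases.}

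\tableofcontents

\section{Introduction and main results}

\noindent
The purpose of this paper is to deduce the main theorem of Maalaoui and Martino \cite{MM} from classical Morse theory. We begin with their setting.

Let $E$ be a Hilbert space and $L$ a self-adjoint operator on $E$ with compact inverse. As in \cite{MM}, its orthonormal eigenfunctions form a two-sided sequence:
$$L\varphi_i=\mu_i\varphi_i,\qquad \mu_i\to\pm\infty \ \text{ as } i\to\pm\infty .$$
The domain $H$ of $|L|^{1/2}$, with norm $\|u\|=\||L|^{1/2}u\|_E$, is compactly embedded in $E$. It splits as $H^+\oplus H^-$ according to the sign of the eigenvalues. On $\cH=H\times\R$ we study
$$I(u,\lambda)=Q(u)-\lambda F(u),\qquad Q(u)=\tfrac12\langle Lu,u\rangle=\tfrac12\big(\|u^+\|^2-\|u^-\|^2\big),$$
where $F\in C^2(E,\R)$ satisfies:
\begin{itemize}
\item[(F1)] the map $|L|^{-1}\nabla F:E\to H$ is compact;
\item[(F2)] $S=F^{-1}(0)$ is the boundary of a bounded domain of $E$, strictly starshaped about $0$.
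\end{itemize}
We understand (F2) in the uniform sense in which it is used in \cite[proof of Proposition 3.1]{MM}: where $|F|$ is small, $u$ is bounded in $E$ and $\langle\nabla F(u),u\rangle$ has a positive lower bound. Section \ref{sec:remarks} explains why this reading is needed. Together with (F1), it gives constants $\delta,\rho>0$ such that
\begin{equation}\label{hyp}
|F(u)|\le\delta\quad\Longrightarrow\quad \|u\|_E\le\rho,\qquad \||L|^{-1}\nabla F(u)\|\le\rho,\qquad \langle\nabla F(u),u\rangle\ge\delta .
\end{equation}
The groups $\Z_2$ and $S^1$ act on $u$ by scalar multiplication. For $S^1$, the space $E$ is complex and $L$ is complex linear. All dimensions are real, and all homology has coefficients in $\Z_2$.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{main}
Under (F1) and (F2), the Rabinowitz-Floer homology of $I$ is well defined, and
$$H_k(I)=0\qquad\text{for all }k\in\Z .$$
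If $F$ is invariant under $S^1$, or under $\Z_2$, the corresponding equivariant homology is well defined too, and for all $k\in\Z$
$$H^{S^1}_k(I)=\begin{cases}\Z_2& k\text{ even},\\ 0& k\text{ odd},\end{cases}\qquad\qquad H^{\Z_2}_k(I)=\Z_2 .$$
\end{theorem}

\noindent
The homology is obtained by counting gradient lines in $\cH$, after a small perturbation if necessary; see Section \ref{sec:def}. ``Well defined'' means that suitable perturbations exist, that the counts are finite, that $\partial^2=0$, and that the result does not depend on the perturbation.

The proof in \cite{MM} extends Maalaoui's work on the Dirac equation \cite{M}; Gong and Lu \cite{GL} follow the same scheme for Dirac systems. It uses Fredholm theory on path spaces, gluing, a further argument for $\partial^2=0$ for each group, and continuation maps, which need a second bound on the multiplier and a homotopy of homotopies. The potential is then deformed to a quadratic one, whose flow lines are found explicitly.

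We replace these steps by two observations. First, on a ball of $\cH$, a $C^2$-small perturbation makes the nonlinearity depend on finitely many variables. Such a perturbation does not change the complex, which is therefore a finite dimensional Morse complex. Second, the inequality $I(u,\lambda)<c$ defines an interval of values of $\lambda$, and this interval is empty exactly when $u\in S$ and $Q(u)\ge c$. So the homology is that of the sublevel sets of $Q|_S$, and these are compared with the round case by inclusions.

Several ingredients come from earlier work. The estimate in Lemma \ref{bound} is that of Cieliebak and Frauenfelder \cite{CF}, as adapted in \cite{MM}; we prove it in full. Morse homology on Hilbert spaces is due to Abbondandolo and Majer \cite{AM1}. Izydorek, Rot, Starostka, Styborski and Vandervorst \cite{IRSSV} compute its local version by passing to a nonlinearity in finitely many variables. They rely on the infinite dimensional theory and its continuation invariance, whereas here the reduction also constructs the theory. In finite dimensions it is known that a Lagrange multiplier function has the Morse homology of its constraint, shifted by one. This was shown by a deformation in \cite{Fr} and by adiabatic limits in \cite{SX,FW}; Lemma \ref{affine} is an elementary version for sublevel sets. Finally, comparing a starshaped surface with round spheres is an old device in Hamiltonian dynamics, see for instance \cite{BLMR}.

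\section{Relative index and the chain complexes}\label{sec:def}

\noindent
From now on $G$ is one of the groups $\{1\}$, $\Z_2$, $S^1$, and $F$ is $G$-invariant. Let $M$ be the quotient by $G$ of the set of points of $\cH$ with trivial stabilizer, with the quotient metric. Thus $M=\cH$ if $G=\{1\}$, and $M=\{u\ne0\}/G$ otherwise. We put
$$E_n=\mathrm{span}\{\varphi_i:|\mu_i|\le n\},\qquad \cH_n=E_n\times\R,\qquad d_n=\dim(E_n\cap H^-).$$
Let $P_n$ be the orthogonal projection onto $\cH_n$, let $M_n\subset M$ be the submanifold given by $\cH_n$, and let $B_R$ be the closed ball of radius $R$ in $\cH$. Gradients and $C^2$ norms of functions on $\cH$ refer to the metric of $\cH$. A \emph{line} of $f$ is a solution of $z'=-\nabla f(z)$ defined on all of $\R$, taken up to time shift.

\subsection{Perturbations}

\noindent
Consider the Banach space of $C^2$ functions on $\cH$ which are bounded together with two derivatives. Let $\mathcal G$ be the closure, in this space, of the $G$-invariant elements that extend to $C^2$ functions on $E\times\R$. We work in
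$$\cU=\{I+g:\ g\in\mathcal G,\ \|g\|_{C^2}<\eps\},\qquad \eps=\frac{\delta}{4(\rho+2)} .$$
We say that $f\in\cU$ has \emph{type} $(n,R)$ if $N=f-Q$ satisfies $N=N\circ P_n$ on $B_R$. It then has type $(n',R)$ for all $n'\ge n$.

\begin{lemma}\label{dense}
For every $R$, the functionals having type $(n,R)$ for some $n$ are dense in $\cU$.
\end{lemma}

\begin{proof}
It suffices to approximate $f=Q+N$ when $N\in C^2(E\times\R)$. The quadratic form
$$\nu_n(z)=\|P_nz\|^2+n\|z-P_nz\|_E^2$$
is continuous on $E\times\R$, and $\nu_n(z)\le\|z\|^2$. Take a smooth function $\beta$ equal to $1$ on $[0,R^2]$ and to $0$ on $[4R^2,\infty)$. Then $\chi_n=\beta\circ\nu_n$ equals $1$ on $B_R$. The norms $\|\chi_n\|_{C^2}$ are bounded, because $\|d\nu_n\|\le2\sqrt{\nu_n}$ and $\|d^2\nu_n\|\le2$.

On the support of $\chi_n$, the point $P_nz$ lies in $B_{2R}$, which is compact in $E\times\R$, and $\|z-P_nz\|_E\le2R/\sqrt n$. Hence, for $l=0,1,2$, the derivative $d^lN(P_nz)$ is bounded and $d^lN(z)-d^lN(P_nz)\to0$, uniformly on this support. Also $1-P_n:\cH\to E\times\R$ has norm at most $1/\sqrt n$. It follows that $N\circ P_n-N$ tends to zero with two derivatives, uniformly on the support of $\chi_n$. So the functionals
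$$f+\chi_n\,(N\circ P_n-N)$$
converge to $f$ in $\cU$, and they have type $(n,R)$.
\end{proof}

\subsection{Definition of the homology}

\noindent
By Lemma \ref{dense}, the Hessian of $f\in\cU$ is uniformly continuous on bounded sets, and it differs from $(u,\lambda)\mapsto(u^+-u^-,-\lambda)$ by a compact operator. Let $V^-(x)$ be its negative spectral subspace in $\cH$ at a critical point $x$. The orthogonal projection $V^-(x)\to H^-\times\R$ is then Fredholm. Its index is the \emph{relative index}
$$\ir(x)=\dim\big(V^-(x),H^-\times\R\big).$$
Lemma \ref{bound} will show that critical points, and lines joining them, have trivial stabilizer. We regard them as lying in $M$.

\begin{definition}
We call $f$ \emph{regular on} $[a,b]$ if its critical points in $M$ with value in $[a,b]$ are nondegenerate, and $W^u(x)$ is transverse to $W^s(y)$ for any two of them with $\ir(x)-\ir(y)\le1$. We call $f$ \emph{regular} if this holds on every interval.
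\end{definition}

\noindent
In particular, Morse-Smale functionals are regular. Let $f$ be regular on $[a,b]$, where $a,b$ are not critical values. Let $C_k^{[a,b]}(f)$ be the $\Z_2$-vector space spanned by the critical points of relative index $k$ with value in $[a,b]$, and set
$$\partial x=\sum_{\ir(y)=\ir(x)-1}\#\{\text{lines from $x$ to $y$ in }M\}\;y .$$
For $G=\{1\}$ and $G=\Z_2$ these are the complexes of \cite{MM}. For $G=S^1$, the same coefficients are described in \cite{MM} by breaking the symmetry; see Section \ref{sec:remarks}.

Once $\partial^2=0$ is known, we write $H_k^{[a,b]}(f)$ for the homology. If $a\le a'<b\le b'$, discarding the generators with value below $a'$ induces a map
\begin{equation}\label{window}
H_k^{[a,b]}(f)\longrightarrow H_k^{[a',b']}(f).
\end{equation}
The passage to all energies is left implicit in \cite{MM}. We use the usual convention \cite{CF2}: for a regular $f\in\cU$,
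\begin{equation}\label{limit}
H_k^G(I)=\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}H_k^{[a,b]}(f).
\end{equation}

\subsection{Three classical facts}

\noindent
Besides elementary analysis and topology, the proof uses the following results.

\begin{itemize}
\item[(A)] \emph{The Morse homology theorem} (see \cite[Section 2]{AM2}). Let $h$ be a $C^2$ function on a finite dimensional Riemannian manifold. Suppose that $h$ satisfies the Palais-Smale condition and that the field $\nabla h/\sqrt{1+|\nabla h|^2}$ is complete. If $h$ is regular on $[a,b]$, with the Morse index as grading, and $a,b$ are not critical values, then $\partial^2=0$ and
$$H_*^{[a,b]}(h)\cong H_*(\{h<b\},\{h<a\}).$$
The maps (\ref{window}) correspond to the maps induced by inclusion.

\item[(B)] \emph{The Kupka-Smale theorem} (see \cite[Chapter 6]{BH}). On a closed Riemannian manifold, the Morse-Smale functions are dense in $C^2$.

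\item[(C)] \emph{The local stable manifold theorem} (see \cite{Ir}). Let $x$ be a hyperbolic zero of a vector field on a Banach space, with uniformly continuous derivative near $x$. In a suitable fixed neighbourhood of $x$, every $C^1$-close field has exactly one zero, which is hyperbolic. The points whose backward, respectively forward, orbit stays in the neighbourhood form $C^1$ discs $W^u_{loc}$ and $W^s_{loc}$. The zero and the discs depend continuously on the field, in the $C^1$ topology.
\end{itemize}

\section{Compactness}

\begin{lemma}\label{bound}
For every $K$ there is $R(K)$ with the following properties. Let $f\in\cU$, and let $h$ be either $f$ or one of the restrictions $f|_{\cH_n}$.
\begin{itemize}
\item[(i)] If $|h(z)|\le K$ and $\|\nabla h(z)\|\le\eps$ at $z=(u,\lambda)$, then $u\neq0$ and $\|z\|<R(K)$.
\item[(ii)] A line of $h$ on which $|h|\le K$ stays in $\{\|z\|<R(K)\}$ and has trivial stabilizer.
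\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\nabla I(z)=\big(u^+-u^--\lambda|L|^{-1}\nabla F(u),\,-F(u)\big)$. The projection of this vector onto the domain of $h$ has norm at most $2\eps\le\delta$. So (\ref{hyp}) applies, and gives $u\ne0$ and $\|u\|\le\rho|\lambda|+2\eps$. From the identity
$$\lambda\langle\nabla F(u),u\rangle=2I(z)-dI(z)[(u,2\lambda)]$$
and the choice of $\eps$ we obtain
$$\delta|\lambda|\le2(K+\eps)+2\eps\big(\|u\|+2|\lambda|\big)\le2(K+\eps)+4\eps^2+\tfrac\delta2|\lambda| .$$
Hence $\|z\|<C$, where $C$ depends only on $K,\delta,\rho$.

(ii) Along the line $\int\|z'\|^2\le2K$, so there are times at which $\|z'\|\le\eps$. Given $s$, let $t$ be such a time nearest to $s$. The speed exceeds $\eps$ between $s$ and $t$, so
$$\|z(s)\|\le\|z(t)\|+\frac1\eps\int_\R\|z'\|^2<C+\frac{2K}{\eps}=:R(K).$$
The stabilizer is constant along a line, and it is trivial at $z(t)$ by (i).
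\end{proof}

\noindent
Whenever an interval $[a,b]$ is fixed, we take $K=\max(|a|,|b|)$ and $R=R(K)$. We denote by $\Lambda(f)$ the union of the lines, constant ones included, on which $a\le f\le b$. The same symbol denotes its image in $M$.

\begin{lemma}\label{compact}
Let $f\in\cU$.
\begin{itemize}
\item[(i)] If $\tilde f$ has type $(n,R)$, then $\|z-P_nz\|\le2\|f-\tilde f\|_{C^2}$ for all $z\in\Lambda(f)$.
\item[(ii)] If $f_j\to f$ in $\cU$ and $z_j\in\Lambda(f_j)$, a subsequence of $(z_j)$ converges to a point of $\Lambda(f)$. In particular $\Lambda(f)$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a line in $\Lambda(f)$, the component $v=z-P_nz$ is bounded and solves $v'=v^--v^++\xi$, with $\|\xi\|\le\|f-\tilde f\|_{C^2}$. The estimate follows from
$$v^+(t)=\int_{-\infty}^te^{s-t}\xi^+(s)\,ds,\qquad v^-(t)=-\int_t^{\infty}e^{t-s}\xi^-(s)\,ds .$$

(ii) Let $z_j(t)$ be the line of $f_j$ through $z_j$. By (i) and Lemma \ref{dense}, for every $\eta>0$ there is $n$ such that all but finitely many of these lines lie within $\eta$ of the compact set $B_R\cap\cH_n$. So $(z_j(t))_j$ is precompact for each $t$. Moreover $\|z_j(s)-z_j(t)\|^2\le2K|s-t|$. By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly, and the limit is a line in $\Lambda(f)$.
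\end{proof}

\begin{corollary}\label{finite}
Let $f$ have type $(n,R)$ and put $h=f|_{M_n}$. In the range $[a,b]$, the functions $f$ and $h$ have the same critical points and connecting lines. Nondegeneracy and transversality hold for one exactly when they hold for the other. The Morse index of $h$ is $\ir+d_n+1$. Moreover, $h$ satisfies the Palais-Smale and completeness assumptions of (A).
\end{corollary}

\begin{proof}
The lines of both functions stay in the interior of $B_R$ by Lemma \ref{bound}. Those of $f$ lie in $\cH_n$ by Lemma \ref{compact}(i), with $\tilde f=f$. On $B_R$ we have
$$f(z)=f(P_nz)+Q(z-P_nz),$$
so the flow is the product of the flow on $\cH_n$ and the linear flow $v'=v^--v^+$ on $\cH_n^\perp$. Passing from $h$ to $f$ thus adds $H^-\cap\cH_n^\perp$ to the negative and unstable directions, and $H^+\cap\cH_n^\perp$ to the positive and stable ones. This proves the comparison.

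The Palais-Smale condition follows from Lemma \ref{bound}(i). The normalized gradient is bounded on $\cH_n$, hence complete, and its flow preserves stabilizers.
\end{proof}

\section{Stability}

\noindent
In this section we show that a small perturbation leaves the generators and the boundary operator unchanged.

\begin{proposition}\label{stable}
Let $f\in\cU$ be regular on $[a,b]$. In this range it has finitely many critical points, and finitely many connecting lines with index difference one. Every $\tilde f\in\cU$ close enough to $f$ is regular on $[a,b]$. If $a,b$ are not critical values of $f$, then matching nearby critical points identifies $(C_*^{[a,b]}(f),\partial)$ with $(C_*^{[a,b]}(\tilde f),\partial)$.
\end{proposition}

\begin{proof}
Let $f_j\to f$ be any sequence in $\cU$. It is enough to prove the assertions about $\tilde f$ for $f_j$ with $j$ large.

\medskip\noindent
\emph{Step 1: critical points.} The critical points of $f$ in $\Lambda(f)$ are isolated, hence finite in number. By (C), each such $x$ continues to a unique nearby critical point $x_j$ of $f_j$, which is nondegenerate. By Lemma \ref{compact}(ii), $f_j$ has no others in the range $[a,b]$. The Hessians converge in norm and their kernels in $\cH$ have the constant dimension $\dim G$. So their negative spectral projections converge in norm, and $\ir(x_j)=\ir(x)$.

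\medskip\noindent
\emph{Step 2: transverse lines persist.} Let $\gamma$ be a nonconstant line of $f$ from $x$ to $y$, with $\ir(x)-\ir(y)\le1$. Choose $T$ so that $\gamma((-\infty,-T])$ and $\gamma([T,\infty))$ lie in the interior of the neighbourhoods given by (C). Let $\phi_j^t$ be the flow of $-\nabla f_j$. Near $\gamma(0)$, the manifolds
$$\phi_j^{T}\big(W^u_{loc}(x_j)\big)\qquad\text{and}\qquad\phi_j^{-T}\big(W^s_{loc}(y_j)\big)$$
converge in $C^1$ to $W^u(x)$ and $W^s(y)$, which are transverse. By the implicit function theorem, in a fixed neighbourhood of $\gamma(0)$ they meet transversally, along a disc of the same dimension as $W^u(x)\cap W^s(y)$.

Apply this first to approximations given by Lemma \ref{dense}, with the radius belonging to $[a-1,b+1]$. Corollary \ref{finite} and a dimension count in $M_n$ show that the dimension of the disc is $\ir(x)-\ir(y)$. It is at least $1$, since $\gamma$ is not constant. We conclude that \emph{every nonconstant connecting line in $\Lambda(f)$ lowers the index}. For an arbitrary sequence $f_j$, we conclude that the disc is an arc of a single transverse line of $f_j$. We call that line the \emph{successor} of $\gamma$.

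\medskip\noindent
\emph{Step 3: no other lines appear.} Let $\gamma_j\subset\Lambda(f_j)$ be nonconstant lines from $x_j$ to $y_j$, with $\ir(x)-\ir(y)\le1$. We claim that a subsequence consists of successors of one line of $f$.

Parametrize $\gamma_j$ by the value of $f_j$, so that its speed is $1/\|\nabla f_j\|$, and extend it to $[a,b]$ by constants. Take balls of a small radius $\eta$ around the critical points of $f$. By Lemma \ref{compact}(ii) there is $\alpha>0$ such that, for large $j$, $\|\nabla f_j\|\ge\alpha$ on the part of $\Lambda(f_j)$ outside these balls. Over a parameter interval shorter than $\alpha\eta$, the curve travels less than $\eta$ outside the balls. It therefore meets at most one ball, and moves by at most $3\eta$. Thus the curves are equicontinuous, and by Lemma \ref{compact}(ii) a subsequence converges uniformly.

The limit is a path in $\Lambda(f)$ between $x$ and $y$, parametrized by the value of $f$ on $[f(y),f(x)]$. It follows the flow away from the finitely many critical points, so it is a chain of nonconstant connecting lines. The chain is not empty, because $x_j\neq y_j$ implies $x\ne y$. By Step 2 it consists of one line $\gamma$, and $\ir(x)-\ir(y)=1$. Return to the time parameter, with $\gamma_j(0)\to\gamma(0)$. By uniform convergence, $\gamma_j((-\infty,-T])$ and $\gamma_j([T,\infty))$ lie in the neighbourhoods of (C). So $\gamma_j(0)$ belongs to the arc of Step 2, which proves the claim.

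\medskip
For the constant sequence $f_j=f$, each line is its own successor. The claim then shows that there are finitely many lines with index difference one. For a general sequence and large $j$, it shows that all nonconstant connecting lines in $\Lambda(f_j)$ with index difference at most one are successors, so $f_j$ is regular on $[a,b]$. Distinct lines from $x$ to $y$ cross an intermediate level at distinct points, so their successors are distinct. Hence the coefficients of $\partial$ agree.
\end{proof}

\noindent
For $n$ fixed, we write $f^c=\{z\in M_n: f(z)<c\}$.

\begin{corollary}\label{reduce}
Let $f\in\cU$ be regular, and let $a\le a'<b\le b'$ be noncritical values. Then $\partial^2=0$ on $C^{[a,b']}_*(f)$. Moreover there is $\tilde f\in\cU$ such that, for all large $n$, the map (\ref{window}) is isomorphic to the map induced by inclusion
$$H_{k+d_n+1}(\tilde f^b,\tilde f^a)\longrightarrow H_{k+d_n+1}(\tilde f^{b'},\tilde f^{a'}).$$
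\end{corollary}

\begin{proof}
By Lemma \ref{dense} and Proposition \ref{stable}, some $\tilde f$ of type $(n,R)$ has the same complexes as $f$ on $[a,b']$, $[a,b]$ and $[a',b']$. Apply Corollary \ref{finite} and (A).
\end{proof}

\section{Transversality}

\begin{proposition}\label{generic}
The regular functionals are dense in $\cU$.
\end{proposition}

\begin{proof}
Regularity on $[-K,K]$ is an open condition by Proposition \ref{stable}. By Baire's theorem, it suffices to show that it is a dense condition for each integer $K$. By Lemma \ref{dense}, we may start from a functional $f$ of type $(n,R)$.

Let $W$ be a compact neighbourhood of $\Lambda(f)$ in $M_n$. By doubling a larger compact domain, we regard a neighbourhood of $W$ as an open subset of a closed Riemannian manifold. Extend $f|_{M_n}$ from this neighbourhood, approximate the extension by (B), and cut off the difference outside $W$. We obtain functions $g_j\to0$ in $C^2$, supported in a fixed compact subset of $M_n$. The critical points and connecting lines of $f|_{M_n}+g_j$ contained in the interior of $W$ are nondegenerate and transverse, respectively.

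View $g_j$ as an invariant function on $\cH_n$. Then $f_j=f+g_j\circ P_n$ has type $(n,R)$ and tends to $f$ in $\cU$. For large $j$, the set $\Lambda(f_j)$ lies in the interior of $W$ by Lemma \ref{compact}. So $f_j$ is regular on $[-K,K]$ by Corollary \ref{finite}.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\noindent
This section compares our conventions with those of \cite{MM}. It is not used in the computation.

\medskip\noindent
\emph{The meaning of (F2).} This cannot be a condition on the set $S$ alone: $F^3$ has the same zero set as $F$, but its functional has no critical points. Nor do bounds on $S$ alone yield the Palais-Smale condition used in \cite{MM}. Let $F(u)=\psi(\|u\|_E^2)$, where $\psi$ vanishes only at $1$, $\psi'(1)>0$, and $\psi(s)=s/j^2$ near each integer $j\ge2$. At the points $(\sqrt j\,\varphi_1,\mu_1j^2/2)$, which form an unbounded sequence, $I=0$ and $\|\nabla I\|=1/j$.

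If the bounds in (\ref{hyp}) are known only on $S$, one can change the defining function. The Minkowski gauge $p$ of the domain is $C^2$ away from $0$, and $\nabla p(tv)=\nabla F(v)/\langle\nabla F(v),v\rangle$ for $v\in S$ and $t>0$. Let $\psi$ be smooth, nondecreasing, constant near $0$, and equal to $s-1$ for $s\ge\frac12$. Then $\psi\circ p$ defines $S$ and satisfies (\ref{hyp}). Our proof uses (F1) only through (\ref{hyp}), so it applies to this function.

\medskip\noindent
\emph{The $S^1$ boundary operator.} In \cite{MM}, a non-invariant perturbation splits each critical circle $x$ into two points $x^+$ and $x^-$, of indices $\ir(x)+1$ and $\ir(x)$. The coefficient of $y$ in $\partial x$ is the number of lines from $x^+$ to $y^+$. For small perturbations this equals our coefficient.

Indeed, let $f$ be invariant and regular, let $f_j\to f$ be regular perturbations of this kind, and let $\ir(x)=\ir(y)+1$. Along a subsequence, $y_j^+$ tends to a point $y_0$ of the circle $y$. Each line from $x$ to $y$ in $M$ has exactly one lift ending at $y_0$. These lifts form the intersection of $W^u(x)$ with the stable fibre of $y_0$. The intersection is transverse, because the one direction of $W^s(y)$ missing from the fibre is that of the action, which is tangent to $W^u(x)$.

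The circles are normally hyperbolic. So their local unstable manifolds and stable fibres persist, and vary continuously in $C^1$, under $C^1$-small changes of the field \cite{BLZ}. For $f_j$, the two manifolds above become $W^u(x_j^+)\cup W^u(x_j^-)$ and $W^s(y_j^+)$. Steps 2 and 3 of Proposition \ref{stable}, the latter applied to the projections of the lines to $M$, now match the lifts with the lines from $x_j^\pm$ to $y_j^+$. None of these starts at $x_j^-$, which has the same index as $y_j^+$.

\section{Computation of the homologies}

\noindent
For each unit vector $\theta\in E$ there is a unique $r(\theta)>0$ with $r(\theta)\theta\in S$. The function $r$ is invariant, and it is continuous by (\ref{hyp}) and the implicit function theorem. Since $S$ is bounded and $F(0)\neq0$, there is $\kappa\ge1$ with
\begin{equation}\label{pinch}
\kappa^{-1}\le r^2\le\kappa .
\end{equation}
For $n$ fixed, let $\Sigma=\{\theta\in E_n:\|\theta\|_E=1\}/G$. This is a sphere, a real projective space or a complex projective space. The sublevel sets of $Q$ on $S$ and on the round sphere correspond to
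$$A^c=\{\theta\in\Sigma: r(\theta)^2Q(\theta)<c\},\qquad D^c=\{\theta\in\Sigma:Q(\theta)<c\}.$$

\subsection{Removing the multiplier}

\begin{lemma}\label{affine}
For $a<b$ there are isomorphisms $H_{m+1}(I^b,I^a)\cong H_m(A^b,A^a)$, compatible with inclusions.
\end{lemma}

\begin{proof}
Write $M_n=\Omega\times\R$, where $\Omega$ is $E_n$ or $(E_n\setminus\{0\})/G$. Since $I$ is affine in $\lambda$, the projection to $\Omega$ maps $I^c$ onto the open set
$$U^c=\{u\in\Omega:\ F(u)\ne0\ \text{ or }\ Q(u)<c\},$$
and its fibres are intervals. As $I^c$ is open, there are local sections, and a partition of unity gives a global one. The set $I^c$ retracts linearly onto its graph. So the projection induces an isomorphism $H_*(I^b,I^a)\cong H_*(U^b,U^a)$.

Away from the origin use the coordinates $u=e^tr(\theta)\theta$, with $(\theta,t)\in\Sigma\times\R$. The complement of $U^c$ in $\Omega$ is $(\Sigma\setminus A^c)\times\{0\}$. Thus $U^b$ is the union of the open sets $U^a$ and $A^b\times\R$. Excision and the K\"unneth formula give
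$$H_{m+1}(U^b,U^a)\cong H_{m+1}\big((A^b,A^a)\times(\R,\R\setminus\{0\})\big)\cong H_m(A^b,A^a).$$
All these maps commute with inclusions.
\end{proof}

\subsection{The round sphere}

\noindent
Fix $k\in\Z$, and let $e_k\in\{0,1\}$ be the dimension asserted in Theorem \ref{main} for the group $G$. Choose $c_0$ so that each of the intervals $(-2c_0,0)$ and $(0,2c_0)$ contains at least $|k|+2$ eigenvalues of $L$, counted with multiplicity.

\begin{lemma}\label{round}
Let $n\ge2c_0$. For $a\le-c_0$ and $b\ge c_0$ the spaces $H_{k+d_n}(D^b,D^a)$ have dimension $e_k$, and inclusions induce isomorphisms between them.
\end{lemma}

\begin{proof}
The set $D^c$ is defined by $\sum(\mu_i-2c)|\theta_i|^2<0$. Shrinking the coordinates with $\mu_i\ge2c$ and normalizing, we retract it onto the quotient by $G$ of the unit sphere of
$$V^c=\mathrm{span}\{\varphi_i\in E_n:\mu_i<2c\}.$$
Put $m=k+d_n\ge2$. By the choice of $c_0$, we have $\dim V^a\le m-2$ and $\dim V^b\ge m+2$. Hence both maps
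$$H_m(D^b,D^a)\longleftarrow H_m(D^b)\longrightarrow H_m(\Sigma)$$
are isomorphisms. The last group is $H_m(S^\infty)$, $H_m(\R P^\infty)$ or $H_m(\mathbb{C}P^\infty)$, for $G=\{1\}$, $\Z_2$ or $S^1$ respectively. In the third case $d_n$ is even. So the dimension is $e_k$ in all cases.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Regular functionals $f\in\cU$ exist arbitrarily close to $I$ by Proposition \ref{generic}. Each of them defines chain complexes, by Proposition \ref{stable} and Corollary \ref{reduce}. We show that the limit (\ref{limit}) has dimension $e_k$ for every such $f$. This also proves that it is independent of $f$, up to a unique isomorphism.

Put $\tau(c)=\max(\kappa c,c/\kappa)$ and $\sigma(c)=\tau(c+\eps)+\eps$. The map $\sigma$ is an increasing homeomorphism of $\R$, independent of $n$, with $\sigma(c)>c$. Choose $c_1$ with $\sigma(-c_1)\le-c_0$ and $\sigma^{-1}(c_1)\ge c_0$. We claim that the map (\ref{window}) has rank $e_k$ whenever
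\begin{equation}\label{far}
\sigma(\sigma(a))\le a'\le-c_1,\qquad c_1\le b,\qquad \sigma(\sigma(b))\le b' .
\end{equation}

Take $\tilde f$ and $n\ge2c_0$ as in Corollary \ref{reduce}. For a pair of levels $w=(s,t)$ write $\sigma w=(\sigma(s),\sigma(t))$ and
$$X(w)=H_{k+d_n+1}(\tilde f^t,\tilde f^s),\qquad Y(w)=H_{k+d_n}(D^t,D^s).$$
From $|\tilde f-I|<\eps$ and (\ref{pinch}) we get
$$\tilde f^c\subset I^{c+\eps},\qquad I^c\subset\tilde f^{c+\eps},\qquad A^c\subset D^{\tau(c)},\qquad D^c\subset A^{\tau(c)} .$$
With Lemma \ref{affine}, these give maps $X(w)\to Y(\sigma w)$ and $Y(w)\to X(\sigma w)$. They commute with inclusions, and their composites in either order are induced by inclusion. For $w=(a,b)$ and $w'=(a',b')$ we obtain a sequence
$$Y(\sigma^{-1}w)\longrightarrow X(w)\longrightarrow Y(\sigma w)\longrightarrow X(w')\longrightarrow Y(\sigma w').$$
By (\ref{far}) and Lemma \ref{round}, the three spaces $Y$ have dimension $e_k$ and the total composite is an isomorphism. The map $X(w)\to X(w')$ is a factor of that isomorphism, so its rank is at least $e_k$. It factors through $Y(\sigma w)$, so its rank is at most $e_k$. This proves the claim.

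It remains to take the limits. Fix $b\ge c_1$ and put $Z^b=\varprojlim_aH_k^{[a,b]}(f)$. The groups in this system are finite, so the image of $Z^b$ in $H_k^{[a',b]}(f)$ equals that of $H_k^{[a,b]}(f)$ for sufficiently negative $a$. By the claim, the maps
$$Z^b\longrightarrow H_k^{[a',b']}(f),\qquad a'\le-c_1,\quad b'\ge\sigma(\sigma(b)),$$
all have rank $e_k$. Their kernels are monotone in $a'$ and in $b'$ and have the same finite codimension, so they coincide. Hence the image of $Z^b$ in the double limit (\ref{limit}) has dimension $e_k$. These images increase with $b$ and exhaust the limit, which therefore has dimension $e_k$.
\end{proof}

\begin{remark}
Suppose that $I$ itself is regular. The approximations built in Lemma \ref{dense} agree with $I$ on $\cH_n$. So the proof of Corollary \ref{reduce} and Lemma \ref{affine} give $H_k^{[a,b]}(I)\cong H_{k+d_n}(A^b,A^a)$ for large $n$. Thus the homology depends on $F$ only through $S$, even in a bounded range of energies.
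\end{remark}

\end{document}
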